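\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rank}{\mathrm{rank}\,}
\newcommand{\ii}{\sqrt{-1}}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincoro}{Main Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Extra automorphisms of prime order orbifolds]{A short proof of the classification of prime order lattice orbifolds with extra automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
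Let $g$ be a fixed-point free isometry of prime order of a rootless even lattice $L$.
Lam and Shimakura determined when the orbifold $V_L^{\hat g}$ has automorphisms that do not come from the lattice vertex operator algebra $V_L$.
In this article, we give a short proof of their theorem which treats the prime $2$ together with the odd primes.
It needs neither the quantum dimensions of the twisted modules, nor the fusion ring of the orbifold, nor the list of Niemeier lattices.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group of automorphisms of a vertex operator algebra (VOA) $V$.
Each element of the normalizer of $G$ in $\Aut(V)$ restricts to an automorphism of the orbifold $V^G$.
The other automorphisms of $V^G$, if there are any, are called \emph{extra}.
The classical example is the triality of \cite{FLM}.

We consider the case where $V=V_L$ for a rootless even lattice $L$, and $G$ is generated by a lift $\hat g$ of a fixed-point free isometry $g$ of prime order $p$.
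The orbifolds with extra automorphisms were classified by Shimakura \cite{Sh04} for $p=2$ and by Lam and Shimakura \cite{LS21} for odd $p$.
Chen and Lam \cite{CL24} later studied isometries all of whose non-trivial powers are fixed-point free, relying on these two papers for the prime orders.
The full automorphism groups of some of the resulting orbifolds are studied in \cite{Ko24}.

The purpose of this article is to give a short proof of the classification.
Construction B and the isometries $g_{\Delta,e}$ are recalled in Section \ref{S:AB}, and $\Lambda$ denotes the Leech lattice.

\begin{maintheorem}[{\cite[Main Theorem 1]{LS21}}]
Let $g$ be a fixed-point free isometry of prime order $p$ of a rootless even lattice $L$ of rank $m$, and let $\hat g$ be a lift of $g$.
Set $t=m/(p-1)$.
The orbifold $V_L^{\hat g}$ has an extra automorphism if and only if, up to isometry, the pair $(L,g)$ is one of the following.
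\begin{enumerate}[{\rm (i)}]
\item $p=2$, $L=L_B(C)$ for a doubly even binary code $C$ of length $m$, and $g=-1$.
\item $p$ is odd, $L=L_B(C)$ for a self-orthogonal code $C$ of length $t$ over $\Z_p$, and $g=g_{\Delta,e}$ for a word $e\in C^\perp$ of Hamming weight $t$.
\item $p=11$, $L$ is the coinvariant lattice $\Lambda_h$ of an isometry $h\in O(\Lambda)$ of order $11$, and $g=h|_L$.
\item $p=23$, $L$ is the coinvariant lattice $\Lambda_h$ of an isometry $h\in O(\Lambda)$ of order $23$, and $g=h|_L$.
\end{enumerate}
\end{maintheorem}

In the notation of \cite{ATLAS}, the elements of order $11$ form the class $11A$, and those of order $23$ form the mutually inverse classes $23A$ and $23B$.
Only $23A$ is named in \cite{LS21}; the orbifold does not distinguish $g$ from $g^{-1}$.
The proof also yields a criterion in which neither codes nor the Leech lattice appear.

\begin{maincoro}
In the same setting, $V_L^{\hat g}$ has an extra automorphism if and only if either some $g$-stable coset in $L^*/L$ contains exactly $pt$ vectors of norm $2$, or $(p,m)\in\{(11,20),(23,22)\}$ and $g$ acts trivially on $L^*/L$.
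\end{maincoro}

The proof has a classification part and an existence part, and we keep the plan of \cite{Sh04,LS21} in both.

For the classification, one follows the $e^{2\pi\ii/p}$-eigenspace $J$ of $\hat g$ under an extra automorphism $\tau$ and compares weight one spaces.
We take from \cite{LS21} this comparison, the description of the $g$-orbits of roots, the idea of conjugating two neighboring submodules of $V_{\lambda+L}$ by $\tau$, and the gluing for $p=11,23$.
Three steps are done differently.
\begin{itemize}
\item When $J\circ\tau$ is of twisted type, \cite{LS21} uses the quantum dimension formula of \cite{ALY}, the fusion group computed in \cite{La20}, and an analysis of the conjugacy of twisted modules.
We replace all three by the additivity of the monodromy charge of $J$, a standard device for simple currents \cite{SY} (Lemmas \ref{L:charge} and \ref{L:key}).
\item To recognize Construction B, \cite[Section 4.4]{LS21} passes to a subcode and constructs a correcting isometry.
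We observe that a shortest vector defining $L$ inside its overlattice is already a Weyl vector divided by $p$ (Proposition \ref{P:B}).
This is an instance of the usual reduction of a vector to an alcove.
\item For $p=11,23$, one inequality shows that the glued lattice is rootless, so no inspection of Niemeier lattices is needed (Proposition \ref{P:Leech}).
\end{itemize}

For the existence in (i) and (ii), we use the generalized triality of \cite[Section 6.2]{LS21}, which goes back to \cite{FLM} and reflects Kostant's theorem on Coxeter elements \cite{Kos}.
We verify its relations in the group $SL_p(\C)^t$, so that they hold on the whole VOA without correction terms.
For (iii) and (iv), we use the orbifold construction from $V_\Lambda$, as in \cite{La} and \cite[Section 7.2]{LS21}.
We pass to a commutant before comparing automorphisms, which removes the need to determine conjugacy classes in $\Aut(V_\Lambda)$.

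No result of \cite{LS21} is used.
From \cite{Sh04} we use only a general lifting theorem for simple current extensions.
We do not reprove the finer result \cite[Main Corollary 2]{LS21}, which lists the pairs for which $J\circ\tau$ can be of twisted type.

The article is arranged as follows.
Section 2 fixes the notation.
Section 3 states the general results on modules that we quote and introduces the monodromy charge.
Section 4 contains the arguments on lattices.
In Section 5 we separate two cases.
Sections 6 and 7 treat these cases, each with its necessary condition and its construction.

\medskip
\begin{center}
{\bf Notations}

\smallskip
\begin{small}
\begin{tabular}{ll}
$L,\ m,\ g,\ p$ & as in the Main Theorem, throughout the article.\\
$t,\ \omega$ & $t=m/(p-1)$ and $\omega=e^{2\pi\ii/p}$.\\
$\D(U)$ & the discriminant group $U^*/U$ of an even lattice $U$.\\
$U^h,\ U_h$ & the lattice fixed by $h\in O(U)$ and its orthogonal complement in $U$.\\
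$S(2)$ & the set of roots, that is, vectors of norm $2$, in $S$.\\
$V_L(j)$ & the $\omega^j$-eigenspace of $\hat g$ on $V_L$.\\
$W,\ J$ & $W=V_L(0)=V_L^{\hat g}$ and $J=V_L(1)$.\\
$\varepsilon(X)$ & the conformal weight of an irreducible module $X$.\\
$Q(X)$ & the monodromy charge \eqref{E:Q}.\\
$d,\ \varepsilon$ & the numbers in \eqref{E:de}.
\end{tabular}
\end{small}
\end{center}

\section{Preliminaries}
\subsection{Lattices}
All lattices are positive definite, with bilinear form $(\cdot|\cdot)$.
Since $g$ is fixed-point free of order $p$,
\begin{equation}\label{E:sum}
1+g+\dots+g^{p-1}=0 .
\end{equation}
Each primitive $p$-th root of unity is an eigenvalue of $g$ of multiplicity $t$, so $\det(1-g)=p^t$.
The $g$-orbit of every non-zero vector has length $p$.

We call a coset $\lambda+L\in\D(L)$ \emph{stable} if $(1-g)\lambda\in L$.
In that case $p\lambda=\sum_{i=0}^{p-1}(1-g^i)\lambda\in L$.

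\begin{definition}
A \emph{Coxeter coset} is a stable coset in $\D(L)$ that contains exactly $pt$ roots.
\end{definition}

We use the following facts on the Leech lattice \cite[Chapters 10 and 12]{CS}.
It is the only rootless even unimodular lattice of rank $24$.
The group $O(\Lambda)$ has order $2^{22}\cdot3^9\cdot5^4\cdot7^2\cdot11\cdot13\cdot23$.
It contains the Mathieu group $M_{24}$ as a group of coordinate permutations, and hence permutations of cycle types $1^2\,11^2$ and $1\cdot 23$.

\subsection{Lattice VOAs and their automorphisms}
Let $U$ be an even lattice and let $V_U=M(1)\otimes\C\{U\}$ be its VOA \cite{FLM}.
We regard $\h=\C\otimes_\Z U$ as a subspace of $(V_U)_1$, and we put $\sigma_x=\exp(2\pi\ii\,x_{(0)})$ for $x\in\h$.

By a \emph{lift} of $h\in O(U)$ we mean an automorphism of $V_U$ that acts on $\h$ as $h$.
It maps $\C e^\alpha$ to $\C e^{h\alpha}$, so two lifts of $h$ differ by some $\sigma_x$.
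If $U$ is rootless, then $(V_U)_1=\h$.
In that case every automorphism of $V_U$ preserves $\h$, its form, and the set $U$ of $\h$-weights, and is therefore a lift.

Every isometry has a lift in the group $O(\hat U)$, which is an extension of $O(U)$ by $\mathrm{Hom}(U,\{\pm1\})$, and $-1$ has a lift of order $2$ in this group \cite{FLM}.
If $h$ has odd order $p$ and $\phi\in O(\hat U)$ lifts $h$, then $\phi^{p+1}$ is a lift of order $p$.
Having odd order, it fixes $e^\alpha$ for all $\alpha\in U^h$; that is, it is a standard lift.

\begin{lemma}\label{L:lift}
All lifts of $g$ are conjugate in $\Aut(V_L)$, and they have order $p$.
\end{lemma}
\begin{proof}
We have $\sigma_y\hat g\sigma_y^{-1}=\sigma_{(1-g)y}\hat g$, and $1-g$ is invertible on $\h$.
We have just seen that some lift has order $p$.
\end{proof}

Thus the choice of $\hat g$ is immaterial.
Note that $W_1=0$ and $\dim J_1=t$.

\section{Irreducible $V_L^{\hat g}$-modules and their conjugates}
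\subsection{Modules of untwisted and twisted type}
The irreducible $V_L$-modules are the $V_{\lambda+L}$ with $\lambda+L\in\D(L)$ \cite{Do93}.
The twisted modules are described as follows.

\begin{theorem}[\cite{Le,DL,BK}]\label{T:tw}
Let $h$ be an isometry of prime order $p$ of an even lattice $U$, with $\rank U_h=t(p-1)$.
Suppose that $U^h=0$, or that $U$ is unimodular and $p$ is odd.
Let $\hat h\in O(\hat U)$ be a lift of order $p$, and let $1\le s\le p-1$.
Irreducible $\hat h^s$-twisted $V_U$-modules exist, and each of them has the form
\[
M(1)[h^s]\otimes\C[(U^h)^*]\otimes T,\qquad (\dim T)^2=[U_h:U\cap(1-h)U^*].
\]
The twisted Fock space $M(1)[h^s]$ is a polynomial ring with $\rank U^h$ variables of each positive integral weight and $t$ variables of each weight in $\frac1p\Z_{>0}\setminus\Z$.
The subspace $1\otimes e^\mu\otimes T$ has weight $\frac{t(p^2-1)}{24p}+\frac{(\mu|\mu)}2$, and $x_{(0)}$ acts on it as $(x|\mu)$ for $x\in\C\otimes_\Z U^h$.
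\end{theorem}

In particular, all irreducible $\hat g^s$-twisted $V_L$-modules with $1\le s\le p-1$ have the same graded dimension.
Their lowest weight space has dimension $d$ and weight $\varepsilon$, where
\begin{equation}\label{E:de}
d^2=[L:L\cap(1-g)L^*],\qquad \varepsilon=\frac{t(p^2-1)}{24p}.
\end{equation}
Since $\det(1-g)=p^t$, we get
\begin{equation}\label{E:disc}
|\D(L)|=p^t/d^2\qquad\text{if }(1-g)L^*\subset L.
\end{equation}

The VOA $W$ is \emph{strongly regular}, that is, simple, self-dual, rational, $C_2$-cofinite and of CFT type \cite{Mi,CM,Mc}.
Its modules therefore form a ribbon category under the fusion product $\boxtimes$, with twist $e^{2\pi\ii L(0)}$ \cite{Hu}.
The module $J$ is a simple current, and $J^{\boxtimes j}\cong V_L(j)$ \cite{DJX}.
The next statement is \cite[Section 3]{DRX} for the group $\langle\hat g\rangle$.

\begin{theorem}\label{T:irr}
Every irreducible $W$-module is isomorphic to a submodule of an irreducible $\hat g^s$-twisted $V_L$-module $M$ for some $0\le s\le p-1$.
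The pair $(s,M)$ is unique up to the action of $\langle\hat g\rangle$.
The irreducible $W$-submodules of $M$ are the following.
\begin{enumerate}[{\rm (1)}]
\item If $M=V_{\lambda+L}$ and $\lambda+L$ is not stable, then $M$ itself is irreducible.
\item If $M=V_{\lambda+L}$ and $\lambda+L$ is stable, they are the $p$ eigenspaces of an operator of order $p$ that implements $\hat g$ on $M$.
\item If $s\ne0$, they are the $p$ subspaces $\bigoplus_{n\in\Z}M_{\varepsilon+i/p+n}$, $0\le i\le p-1$.
\end{enumerate}
\end{theorem}

An irreducible $W$-module is of \emph{untwisted type} if $s=0$, and of \emph{twisted type} otherwise.

\subsection{The monodromy charge}
For an irreducible $W$-module $X$, set
\begin{equation}\label{E:Q}
Q(X)=\varepsilon(J\boxtimes X)-\varepsilon(X)\in\Q/\Z .
\end{equation}

\begin{lemma}\label{L:charge}
Let $X$ be an irreducible $W$-module, contained in $M$ as in Theorem \ref{T:irr}.
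\begin{enumerate}[{\rm (1)}]
\item $J\boxtimes X$ is also isomorphic to a submodule of $M$.
\item $Q(X)=0$ if and only if $X$ is of untwisted type.
\item $Q(Y\boxtimes X)=Q(Y)+Q(X)$ for every simple current $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The action of $J$ on $X\subset M$ is an intertwining operator of $W$-modules.
It is non-zero, because the creation modes of a non-zero vector of $J_1\subset\h$ are injective on $M$.
Since $J\boxtimes X$ is irreducible, this gives (1).
The modes of $J$ on $M$ shift weights by elements of $\pm s/p+\Z$, with the sign fixed by convention.
Hence $Q(X)=\pm s/p$, which gives (2).

As $\varepsilon(J)=1$, the balancing identity shows that the double braiding of $J$ with $X$ is the scalar $e^{2\pi\ii Q(X)}$.
By the hexagon axioms, the double braiding of $J$ with $Y\boxtimes X$ is the product of the scalars for $Y$ and $X$.
This is (3).
\end{proof}

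\subsection{Conjugates and extra automorphisms}
For $\tau\in\Aut(W)$ and a $W$-module $X$, let $X\circ\tau$ be the space $X$ with $w\in W$ acting as $\tau w$ does on $X$.
This operation preserves irreducibility, graded dimensions and fusion products.

We quote \cite[Theorem 3.3]{Sh04} for the simple current extension $V_L$ of $W$: an automorphism of $W$ that permutes the isomorphism classes of the $V_L(j)$ extends to an automorphism of $V_L$ normalizing $\langle\hat g\rangle$.

\begin{lemma}\label{L:extra}
\begin{enumerate}[{\rm (1)}]
\item If $\tau\in\Aut(W)$ is extra, then $J\circ\tau$ is not isomorphic to any $V_L(j)$.
\item Let $V'$ be a VOA containing $W$, and let $\psi:V_L\to V'$ be an isomorphism with $\psi(W)=W$.
If some irreducible $W$-submodule of $V'$ is not isomorphic to any $V_L(j)$, then $\psi|_W$ is extra.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $\tau$ permutes the fusion powers of $J$, and the quoted theorem applies.

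(2) If $\psi|_W=\phi|_W$ with $\phi\in\Aut(V_L)$, then $\psi\phi^{-1}:V_L\to V'$ is an isomorphism of $W$-modules.
\end{proof}

\section{Lattices associated with codes and with the Leech lattice}
\subsection{Constructions A and B}\label{S:AB}
We recall the definitions of \cite[Section 4]{LS21}.
Let $v_1,\dots,v_p$ be an orthonormal basis of $\Q^p$, with indices taken modulo $p$, and put $\alpha_j=v_j-v_{j+1}$.
The roots $\alpha_1,\dots,\alpha_{p-1}$ form a base of the root lattice $A_{p-1}$, and together with $\alpha_0$ they form the \emph{extended base}.
Set
\[
\lambda_1=v_1-\frac1p\sum_{j=1}^p v_j,\qquad \rho=\sum_{j=1}^p\Big(\frac{p+1}2-j\Big)v_j .
\]
The class of $\lambda_1$ generates $\D(A_{p-1})\cong\Z_p$.
The Weyl vector $\rho$ is characterized in $\Q\otimes_\Z A_{p-1}$ by $(\rho|\alpha_j)=1$ for $1\le j\le p-1$.
The Coxeter element $c:v_j\mapsto v_{j+1}$ acts trivially on $\D(A_{p-1})$, and $c\rho=\rho-p\lambda_1$.

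Let $R=A_{p-1}^t$, and let $\Delta$ be the union of the bases of the $t$ components.
For $x\in\Z_p^t$, with entries represented in $\{0,\dots,p-1\}$, put
\[
\lambda_x=(x_1\lambda_1,\dots,x_t\lambda_1),\qquad g_{\Delta,x}=(c^{x_1},\dots,c^{x_t}),\qquad \chi_\Delta=\tfrac1p(\rho,\dots,\rho).
\]
Then
\begin{equation}\label{E:code}
(\lambda_x|\lambda_y)=\frac{p-1}p\sum_{i=1}^tx_iy_i,\qquad g_{\Delta,x}\chi_\Delta-\chi_\Delta\in-\lambda_x+R .
\end{equation}
For a code $C\subset\Z_p^t$, Constructions A and B are the lattices
\[
L_A(C)=\bigcup_{x\in C}(\lambda_x+R),\qquad L_B(C)=\{\alpha\in L_A(C)\mid(\alpha|\chi_\Delta)\in\Z\}.
\]
By \eqref{E:code}, $L_A(C)$ is even exactly when $C$ is doubly even (for $p=2$) or self-orthogonal (for odd $p$).
Also, $\lambda_e\in L_A(C)^*$ exactly when $e\in C^\perp$.
For $p=2$, the word $e=(1,\dots,1)$ is orthogonal to every doubly even code, and $g_{\Delta,e}=-1$.
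Hence cases (i) and (ii) of the Main Theorem together amount to the following condition.
\begin{enumerate}
\item[(B)] $(L,g)\cong(L_B(C),g_{\Delta,e})$, where $L_A(C)$ is even, $\lambda_e\in L_A(C)^*$, and no entry of $e$ is zero.
\end{enumerate}

\subsection{A characterization of Construction B}
\begin{proposition}\label{P:B}
If $\D(L)$ contains a Coxeter coset, then {\rm (B)} holds.
\end{proposition}
\begin{proof}
Let $\lambda+L$ be a Coxeter coset, with $\lambda$ a root.
Then $N=L+\Z\lambda$ is an even lattice containing $L$ with index $p$, and $g$ acts trivially on $N/L$.

Distinct roots $\alpha,\beta\in\lambda+L$ satisfy $(\alpha|\beta)\le0$, because $\alpha-\beta\in L$ has norm at least $4$.
The $pt$ roots of the coset form $t$ orbits $O_1,\dots,O_t$ under $g$, and each orbit sums to zero by \eqref{E:sum}.
It follows that distinct orbits are orthogonal.
It also follows that $\sum_{k=1}^{p-1}(\alpha|g^k\alpha)=-2$ for $\alpha\in O_i$.
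The terms of this sum are non-positive integers, invariant under $k\mapsto-k$.
So for odd $p$ there is a $k_i$ such that the terms with $k=\pm k_i$ equal $-1$ and the others vanish.
For $p=2$, put $k_i=1$.
In both cases, for any $\alpha\in O_i$, the roots $g^{jk_i}\alpha$ $(j\in\Z_p)$ have the same inner products as the $\alpha_j$.
Thus $O_i$ is an extended base of a copy of $A_{p-1}$, on which $g^{k_i}$ acts as $c$, and any of its elements may be taken as $\alpha_0$.
The orbits span a lattice $R\cong A_{p-1}^t$ of rank $m$, and $R\subset N\subset R^*$.

Choose $y\in L^*$ with $(y|\lambda)\in\frac1p+\Z$, so that
\[
L=\{\alpha\in N\mid(\alpha|y)\in\Z\}.
\]
These properties persist when a vector of $R$ is added to $y$, so we may take $y$ of minimal norm in $y+R$.
Comparing $y$ with $y\pm\alpha$ gives $|(y|\alpha)|\le1$ for every root $\alpha$ of $R$.
For $\alpha\in O_i$ we therefore have $(y|\alpha)\in\{\frac1p,\frac1p-1\}$.
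The $p$ values on $O_i$ sum to zero, so exactly one of them equals $\frac1p-1$.
Take the corresponding root as $\alpha_0$.
The remaining roots form a base $\Delta$ of $R$ on which $(y|\cdot)$ is constantly $\frac1p$.
Hence $y=\chi_\Delta$.

With $C=N/R$, we now have $N=L_A(C)$ and $L=L_B(C)$.
Moreover $g=g_{\Delta,e}$, where $e_ik_i=1$ in $\Z_p$.
For $\alpha\in N$ we have $(g\alpha|gy-y)=(\alpha-g\alpha|y)\in\Z$.
Thus $gy-y\in N^*$, and $\lambda_e\in N^*$ by \eqref{E:code}.
\end{proof}

\subsection{Coinvariant lattices of the Leech lattice}
In this subsection $(p,t)$ is $(11,2)$ or $(23,1)$, so that $m+2t=24$.

\begin{lemma}\label{L:Leech}
The subgroups of order $p$ of $O(\Lambda)$ are conjugate.
If $h\in O(\Lambda)$ has order $p$, then $\Lambda_h$ has rank $t(p-1)$ and $(1-h)\Lambda_h^*=(1-h)\Lambda\subset\Lambda_h$.
\end{lemma}
\begin{proof}
These subgroups are Sylow subgroups, so the rank can be read off from the cycle types in $M_{24}$.
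Since $\Lambda$ is unimodular, $\Lambda_h^*$ is the orthogonal projection of $\Lambda$ to $\Q\otimes_\Z\Lambda_h$, and the last assertion follows.
\end{proof}

\begin{proposition}\label{P:Leech}
Suppose that $(1-g)L^*\subset L$.
Then $(1-g)L^*=L$.
Moreover, $(L,g)\cong(\Lambda_h,h|_{\Lambda_h})$ for some $h\in O(\Lambda)$ of order $p$ such that the non-zero vectors of $(\Lambda^h)^*$ have norm at least $4/p$.
\end{proposition}
\begin{proof}
The lattice $L$ is not unimodular, since $8\nmid m$.
As $t\le2$, \eqref{E:disc} forces $d=1$.
Hence $(1-g)L^*=L$ and $\D(L)\cong\Z_p^t$.

Let $K$ be the lattice of rank $2t$ with Gram matrix
\[
\Gamma=\begin{pmatrix}4&0&2&1\\0&4&-1&2\\2&-1&4&0\\1&2&0&4\end{pmatrix}\quad(p=11),\qquad
\Gamma=\begin{pmatrix}4&1\\1&6\end{pmatrix}\quad(p=23).
\]
We have $(\Gamma-4I)^2=5I$ and $(\Gamma-5I)^2=2I$, respectively.
So $\det\Gamma=p^t$, and $p\Gamma^{-1}$ equals $8I-\Gamma$ or $10I-\Gamma$.
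Both $\Gamma$ and $p\Gamma^{-1}$ are integral, with even diagonal entries at least $4$ and with eigenvalues greater than $1$.
For either matrix, an integral vector of norm $2$ would thus have Euclidean square length less than $2$.
It would be a basis vector up to sign, which is impossible.
Therefore $K$ is even and rootless, $\D(K)\cong\Z_p^t$, and the non-zero vectors of $K^*$ have norm at least $4/p$.

We glue $L$ to $K$ by the method of \cite{Ni}.
The map $x\mapsto\frac p2(x|x)\bmod p$ defines non-degenerate quadratic forms $q_L$ on $\D(L)$ and $q_K$ on $\D(K)$.
For odd $p$ there are two classes of non-degenerate quadratic forms on $\Z_p^t$, and their Gauss sums $\sum_x\omega^{q(x)}$ have opposite signs.
By Milgram's formula \cite[Appendix 4]{MH}, the Gauss sums of $q_L$ and $-q_K$ are $p^{t/2}e^{2\pi\ii m/8}$ and $p^{t/2}e^{-2\pi\ii(2t)/8}$.
They are equal, so there is an isometry $\iota:(\D(L),q_L)\to(\D(K),-q_K)$.
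Then
\[
U=\{\lambda+\mu\in L^*\perp K^*\mid\iota(\lambda+L)=\mu+K\}
\]
is an even unimodular lattice of rank $24$.
Since $g$ acts trivially on $\D(L)$, the isometry $h=g\oplus1$ preserves $U$, and $U_h=L$ and $U^h=K$.

Suppose that $\lambda+\mu\in U$ is a root.
Neither $\lambda$ nor $\mu$ is zero, because $K$ and $L$ are rootless.
For $1\le i\le p-1$, the vector $\lambda-g^i\lambda$ is a non-zero element of $L$.
By \eqref{E:sum},
\[
2p(\lambda|\lambda)=\sum_{i=1}^{p-1}(\lambda-g^i\lambda|\lambda-g^i\lambda)\ge4(p-1).
\]
Hence $(\lambda|\lambda)+(\mu|\mu)\ge(2-\frac2p)+\frac4p>2$, a contradiction.
So $U$ is rootless, and $U\cong\Lambda$.
\end{proof}

\section{Cyclic orbifolds having extra automorphisms}\label{S:cases}
We return to arbitrary $p$ and $t$.
Let $\tau$ be an extra automorphism of $W$, and put $J'=J\circ\tau$.
Then $J'$ is a simple current with the same graded dimension as $J$, and $(J')^{\boxtimes p}\cong W$.
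By Theorem \ref{T:irr} and Lemma \ref{L:extra} (1), there are two cases:
\begin{enumerate}[(I)]
\item $J'$ is isomorphic to a submodule of $V_{\lambda+L}$ with $\lambda\notin L$;
\item $J'$ is of twisted type.
\end{enumerate}
In both cases, Coxeter cosets will be detected by the following lemma.

\begin{lemma}\label{L:count}
Let $\lambda+L\ne L$ be a stable coset.
If an irreducible $W$-submodule of $V_{\lambda+L}$ has the same graded dimension as $J$, then $\lambda+L$ is a Coxeter coset.
\end{lemma}
\begin{proof}
The weights of $V_{\lambda+L}$ are integers, so its weight one space has the basis $\{e^\alpha\mid\alpha\in(\lambda+L)(2)\}$.
The operator in Theorem \ref{T:irr} (2) permutes the lines $\C e^\alpha$ in cycles of length $p$.
Each of its eigenspaces in weight one thus has dimension $|(\lambda+L)(2)|/p$, and this number equals $\dim J_1=t$.
\end{proof}

\section{Case (I): $J\circ\tau$ is of untwisted type}
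\subsection{A necessary condition for Case (I)}
\begin{proposition}\label{P:I}
In Case {\rm (I)}, $\D(L)$ contains a Coxeter coset.
\end{proposition}
\begin{proof}
If $\lambda+L$ were not stable, then $V_{\lambda+L}\cong J'$ by Theorem \ref{T:irr} (1), and $J\boxtimes J'\cong J'$ by Lemma \ref{L:charge} (1).
Fusing with $(J')^{\boxtimes(p-1)}$ would give $J\cong W$, which is false.
So Lemma \ref{L:count} applies.
\end{proof}

\subsection{Extra automorphisms from Construction B}
\begin{proposition}\label{P:exB}
If {\rm (B)} holds, then $W$ has an extra automorphism.
\end{proposition}
\begin{proof}
Let $N=L_A(C)$.
The Lie algebra $(V_R)_1\cong\mathfrak{sl}_p(\C)^t$ acts by zero modes on the finite-dimensional weight spaces of $V_N$.
This action integrates to an action of the simply connected group $SL_p(\C)^t$ by automorphisms of $V_N$.
We identify $\h$ with the traceless diagonal matrices, so that $\exp(2\pi\ii\,x)$ acts as $\sigma_x$ for $x\in\h$.

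Let $F=\exp(2\pi\ii\,\rho/p)$, and define $G$ by $Gv_j=v_{j+1}$ for $1\le j<p$ and $Gv_p=(-1)^{p-1}v_1$.
Both matrices lie in $SL_p(\C)$.
They satisfy $F^p=G^p=(-1)^{p-1}I$ and $GF=\omega FG$.
Hence, for each $i$, both $(F,G^{e_i})$ and $(G^{e_i},F^{-1})$ are pairs $(A,B)$ with
\[
A^p=B^p=(-1)^{p-1}I,\qquad BA=\omega^{e_i}AB .
\]
Such a pair is unique up to simultaneous conjugation; this is the finite Stone--von Neumann theorem.
Indeed, $B$ multiplies the eigenvalue of an eigenvector of $A$ by $\omega^{-e_i}$, so every $p$-th root of $(-1)^{p-1}$ is an eigenvalue of $A$.
Fix one of these roots and an eigenvector $v$ for it.
In the basis $v,Bv,\dots,B^{p-1}v$, the relations determine both matrices.
Consequently there is a matrix $Z_i$, which we scale to lie in $SL_p(\C)$, with
\[
Z_iFZ_i^{-1}=G^{e_i},\qquad Z_iG^{e_i}Z_i^{-1}=F^{-1}.
\]

Let $\varphi,\gamma,\zeta\in\Aut(V_N)$ be given by $(F,\dots,F)$, $(G^{e_1},\dots,G^{e_t})$ and $(Z_1,\dots,Z_t)$.
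Then
\begin{equation}\label{E:tri}
\zeta\varphi\zeta^{-1}=\gamma,\qquad\zeta\gamma\zeta^{-1}=\varphi^{-1}.
\end{equation}
Since $\varphi=\sigma_{\chi_\Delta}$, we have $V_N^\varphi=V_L$.
The commutator $\gamma\varphi\gamma^{-1}\varphi^{-1}$ is given by $(\omega^{e_1}I,\dots,\omega^{e_t}I)=\exp(-2\pi\ii\,\lambda_e)$.
It acts trivially on $V_N$, because $\lambda_e\in N^*$.
So $\gamma$ preserves $V_L$.
It acts on $\h$ as $g_{\Delta,e}$, and by Lemma \ref{L:lift} we may take $\hat g=\gamma|_{V_L}$.
Then $W=V_N^{\langle\varphi,\gamma\rangle}$.

By \eqref{E:tri}, $\zeta$ preserves $W$ and maps $V_L$ onto $V'=V_N^\gamma$.
We have $V'\cap V_L=W$ and $W_1=0$, whereas $V'_1=\zeta(\h)\ne0$.
Hence $V'$ projects non-trivially to some summand $V_{\lambda+L}$ of $V_N$ with $\lambda\notin L$.
By Theorem \ref{T:irr} and Lemma \ref{L:extra} (2), $\zeta|_W$ is extra.
\end{proof}

\section{Case (II): $J\circ\tau$ is of twisted type}
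\subsection{Necessary conditions for Case (II)}
In this subsection we assume Case (II), so that $Q(J')\ne0$.

\begin{lemma}\label{L:key}
Every coset $\lambda+L\in\D(L)$ is stable, and $V_{\lambda+L}$ has an irreducible $W$-submodule whose $\tau$-conjugate is of twisted type.
\end{lemma}
\begin{proof}
Let $X$ be an irreducible $W$-submodule of $V_{\lambda+L}$.
By Lemma \ref{L:charge}, $J\boxtimes X$ is also such a submodule, and
\[
Q\big((J\boxtimes X)\circ\tau\big)=Q\big(J'\boxtimes(X\circ\tau)\big)=Q(J')+Q(X\circ\tau)\ne Q(X\circ\tau).
\]
Thus $J\boxtimes X\not\cong X$, so $V_{\lambda+L}$ is reducible and $\lambda+L$ is stable.
Moreover, the $\tau$-conjugates of $X$ and $J\boxtimes X$ cannot both have charge $0$.
\end{proof}

In particular, $\D(L)$ is a vector space over $\Z_p$, of order $p^t/d^2$ by \eqref{E:disc}.

\begin{lemma}\label{L:num}
We have $\varepsilon\in\frac1p\Z$.
Furthermore, $\dim\D(L)\ge3$ unless $(p,t)$ is $(11,2)$ or $(23,1)$.
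\end{lemma}
\begin{proof}
The twisted module containing $J'$ has a weight one space of dimension $t$.
As $\varepsilon>0$, Theorem \ref{T:tw} gives $\varepsilon=1-k/p$ with $0\le k\le p-1$, and $t=d\,a_k$, where $a_k$ is the number of monomials of weight $k/p$ in the twisted Fock space.
We have $a_0=1$ and $a_1=t$.
For $2\le k\le p-1$ we have $a_k\ge2t$, by counting the variables of weight $k/p$ and the $k$-th powers of those of weight $1/p$.
Hence $k\le1$.

If $k=1$, then $d=1$, and \eqref{E:de} gives $t(p+1)=24$.
So $\dim\D(L)=t$, and $t\ge3$ except in the two stated cases.

If $k=0$, then $d=t$ and $t(p^2-1)=24p$, so $p^2-1$ divides $24$.
Thus $(p,t)$ is $(2,16)$, $(3,9)$ or $(5,5)$, and $|\D(L)|$ is $2^8$, $3^5$ or $5^3$.
\end{proof}

\begin{proposition}\label{P:II}
In Case {\rm (II)}, either $\D(L)$ contains a Coxeter coset, or $(p,t)\in\{(11,2),(23,1)\}$ and $(1-g)L^*\subset L$.
\end{proposition}
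\begin{proof}
By Lemmas \ref{L:key} and \ref{L:num}, we may assume that $\dim\D(L)\ge3$.
The weights of all modules of twisted type lie in $\frac1p\Z$.
By Lemma \ref{L:key}, $(\lambda|\lambda)/2\in\frac1p\Z$ for all $\lambda\in L^*$.
So $\lambda+L\mapsto\frac p2(\lambda|\lambda)\bmod p$ is a quadratic form on $\D(L)$, also when $p=2$.
By the Chevalley--Warning theorem, it vanishes on some coset $\lambda+L\ne L$.

This coset is stable, and $V_{\lambda+L}$ has integral weights.
Let $X$ be the submodule provided by Lemma \ref{L:key}.
By Theorem \ref{T:irr} (3), each of $X\circ\tau$ and $J'$ is the integral weight part of an irreducible twisted $V_L$-module.
All these twisted modules have the same graded dimension.
Hence $X$ has the same graded dimension as $J$, and Lemma \ref{L:count} applies.
\end{proof}

\subsection{Extra automorphisms from the Leech lattice}
We quote two results on holomorphic VOAs.

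\begin{theorem}\label{T:hol}
Let $V$ be a strongly regular holomorphic VOA.
\begin{enumerate}[{\rm (1)}]
\item {\rm(\cite[Section 5]{EMS})}
Let $\phi\in\Aut(V)$ have prime order $p$.
Suppose that the irreducible $\phi^s$-twisted modules $V[\phi^s]$, $1\le s\le p-1$, have conformal weights in $\frac1p\Z_{>0}$, and let $V[\phi^s]_\Z$ be their integral weight parts.
Then the $V^\phi$-module $V^\phi\oplus\bigoplus_{s=1}^{p-1}V[\phi^s]_\Z$ is a strongly regular holomorphic VOA extending $V^\phi$, and this decomposition is a $\Z_p$-grading.
\item {\rm(\cite{DM})}
If $V$ has central charge $24$ and $\dim V_1=24$, then $V\cong V_\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{P:exL}
If $(p,t)\in\{(11,2),(23,1)\}$ and $(1-g)L^*\subset L$, then $W$ has an extra automorphism.
\end{proposition}
\begin{proof}
Identify $(L,g)$ with $(\Lambda_h,h|_{\Lambda_h})$ as in Proposition \ref{P:Leech}.
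Let $\hat h\in O(\hat\Lambda)$ be a lift of order $p$, and take $\hat g=\hat h|_{V_L}$.
Put $\fk=\C\otimes_\Z\Lambda^h=(V_\Lambda^{\hat h})_1$, a space of dimension $2t$.
The commutant of $\fk$, that is, the subspace killed by all $x_{(n)}$ with $x\in\fk$ and $n\ge0$, is $V_L$ in $V_\Lambda$ and $W$ in $V_\Lambda^{\hat h}$.

Apply Theorem \ref{T:tw} to $V_\Lambda[\hat h^s]$.
Its conformal weight is $1-\frac1p$.
We have $\dim T=1$, because $(1-h)\Lambda=(1-g)L^*=L$.
Since $(\Lambda^h)^*$ has no vector of norm $2/p$, the weight one space is spanned by the $t$ variables of weight $1/p$.
Hence the VOA $\tilde V$ obtained from $(V_\Lambda,\hat h)$ by Theorem \ref{T:hol} (1) satisfies
\[
\dim\tilde V_1=2t+(p-1)t=24,
\]
and there is an isomorphism $\psi:V_\Lambda\to\tilde V$.

Let $V'$ be the commutant of $\fk$ in $\tilde V$.
The subspace of $V_\Lambda[\hat h]$ killed by the non-negative modes of $\fk$ is $M(1)[g]\otimes T$, an irreducible $\hat g$-twisted $V_L$-module.
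Its integral weight part lies in $V'$.
So $V'$ contains a $W$-module of twisted type.

Let $\xi$ be the automorphism of $\tilde V$ that acts as $\omega^s$ in degree $s$.
It is non-trivial on $\tilde V_1$, so $\psi^{-1}\xi\psi$ is a lift of an isometry of $\Lambda$ of order $p$.
By Lemma \ref{L:Leech}, after replacing $\xi$ by a non-trivial power and composing $\psi$ with an automorphism of $V_\Lambda$, we may assume that this isometry is $h$.
Comparing fixed vectors of weight one gives $\psi(\fk)=\fk$.
Therefore $\psi$ restricts to an isomorphism $V_L\to V'$ of the commutants.

The restriction of $\psi^{-1}\xi\psi$ to $V_L$ is a lift of $g$, so it is conjugate to $\hat g$ by Lemma \ref{L:lift}.
We thus obtain an isomorphism $\psi':V_L\to V'$ with $\psi'\hat g=\xi\psi'$.
Then $\psi'(W)=(V')^\xi=W$, and $\psi'|_W$ is extra by Lemma \ref{L:extra} (2).
\end{proof}

\subsection{Proof of the main results}
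Consider the following conditions:
\begin{enumerate}[(a)]
\item $W$ has an extra automorphism;
\item $\D(L)$ contains a Coxeter coset, or $(p,t)\in\{(11,2),(23,1)\}$ and $(1-g)L^*\subset L$;
\item $(L,g)$ is as in one of (i)--(iv).
\end{enumerate}
By Section \ref{S:cases} and Propositions \ref{P:I} and \ref{P:II}, (a) implies (b).
By Propositions \ref{P:B} and \ref{P:Leech}, (b) implies (c).
Finally, (c) implies (a): use Proposition \ref{P:exB} in cases (i) and (ii), and Lemma \ref{L:Leech} with Proposition \ref{P:exL} in cases (iii) and (iv).
This proves the Main Theorem and the Main Corollary. \qed

\end{document}
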